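\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}

\title[Quasi-incompressible two-phase flow]{Existence and Regularity Results for the Lowengrub--Truskinovsky Model of Quasi-Incompressible Two-Phase Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Navier--Stokes/Cahn--Hilliard system of Lowengrub and Truskinovsky for two viscous fluids of different densities. The system is taken with its original quadratic gradient energy, in a bounded domain of dimension two or three with no-slip walls. The pressure enters the chemical potential, so the usual elliptic estimates for the concentration are unavailable.

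We first prove a hidden regularity estimate, which places the concentration in $L^2_tH^{5/4}_x$ and the derivative of the singular potential in $L^1$. Next, we show that this derivative is equi-integrable when the potential blows up at least quadratically at the pure phases. We then construct global weak solutions for arbitrary finite-energy data. For weaker singularities, such as the Flory--Huggins potential, the derivative of the potential is understood as a subgradient and may contain a reaction measure. An example with a square-integrable body force shows that this measure does occur.
\end{abstract}

\maketitle

\section{Introduction}

We study two viscous incompressible fluids of different densities that fill a container and mix in a thin layer along their interface. In the model of Lowengrub and Truskinovsky \cite{LT}, the barycentric velocity $v$ obeys the Navier--Stokes equations, and the difference $c$ of the mass fractions obeys a Cahn--Hilliard equation.

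Each constituent is incompressible, but the mixture is not. Its density is a prescribed function of $c$, its velocity has nonzero divergence, and its pressure appears in the chemical potential. These features couple the two equations at the highest order.

For models with a solenoidal velocity, the theory of weak solutions is well developed. See \cite{A09a} for equal densities, and \cite{AGG,ADG} for different densities and a volume-averaged velocity.

Much less is known for the barycentric velocity. Abels \cite{A09} constructed global weak solutions, with slip at the wall, after replacing the gradient energy $|\nabla c|^2$ by $|\nabla c|^q$ with $q$ larger than the dimension. The case $q=2$ was left open there; local strong solutions for $q=2$ were obtained in \cite{A12}. Fei, Fei, Liu and Wu \cite{FFLW1} treated a volume-fraction version on the torus with a gradient energy of higher fractional order, and observed that the capillary force gives extra regularity. In \cite{A09,FFLW1} the modified energy controls the maximum norm of the order parameter. A quasi-stationary model with a singular potential is studied in \cite{AGW}.

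The closest work we know of is the preprint \cite{FFLW2}. It treats the periodic volume-fraction model with the usual gradient term and a class of singular potentials. Its tools are a reduction to a Korteweg system, an estimate of Bresch--Desjardins type, and tail estimates for the potential. We quote that preprint from memory and have not compared hypotheses in detail. The Bresch--Desjardins multiplier is the gradient of a function of the density, and it is not admissible at a no-slip wall. To our knowledge, global weak solutions have not been constructed before for the free energy of \cite{LT}, nor for the inertial barycentric model with quadratic gradient energy and no-slip walls.

There are two obstacles. First, the capillary stress is quadratic in $\nabla c$, while the energy bounds $\nabla c$ only in $L^\infty_tL^2_x$. In solenoidal models the missing compactness comes from the elliptic equation for the chemical potential. Here that equation contains the pressure, for which the energy gives no bound. Second, the density law is meaningful only for $|c|\le1$, which calls for a singular potential $\Phi$. The same pressure term blocks the standard estimate of $\Phi'(c)$.

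We overcome both obstacles, for concentration-dependent viscosities, mobility and capillarity with no algebraic relation among them. Our results are the following. (1) We bound $c$ in $L^2_tH^{5/4}_x$ up to the wall, and $\Phi'(c)$ in $L^1$. (2) We prove equi-integrability of $\Phi'(c)$ for potentials with at least quadratic blow-up. (3) We construct global weak solutions for all finite-energy data. (4) We show that for the Flory--Huggins potential a smooth forced solution may have no continuation with an integrable reaction term.

The regularity results are proved in Section~\ref{sec:reg}. The method comes from the work of \v{C}ani\'c, Muha and Tawri \cite{CMT} on fluid--plate interaction, which extends \cite{MS}. There, the plate is tested with a fractional power of the Laplacian applied to its displacement. That function is corrected so as to satisfy a flux constraint, lifted to the fluid, and multiplied by a Piola factor.

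In our problem a function $\theta$ of the concentration plays the part of the displacement, and the continuity equation plays the part of the kinematic coupling condition. We lift $(-\Delta)^{1/4}\theta$, corrected by a function of time, to a velocity field vanishing on the wall, and divide it by the density. The weights are chosen so that no commutator appears in the capillary term. The singular potential then has a good sign, except for a term created by the corrector. That term is controlled by a first, lower-order test of the same kind.

Section~\ref{sec:exist} contains the existence proof, and Section~\ref{sec:impact} the example. Several further ingredients are borrowed. The link between phase-field and Korteweg models for incompressible phases is due to Freist\"uhler and Kotschote \cite{FK}. Gains of regularity from capillarity go back to \cite{BDL} and, with fractional multipliers, to Haspot \cite{H}. The $L^1$ bound uses the mean-value argument of \cite{KNP}. Bogovski\u{\i} estimates for singular pressures appear in \cite{FLM}, and measure-valued congestion pressures in \cite{LM}. The subgradient formulation follows \cite{BRSS}.

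\section{Problem setup}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain, and let $Q_T=(0,T)\times\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $L^pX$ for $L^p(0,T;X)$. The symbols $\int$ and $\iint$ denote integrals in space and in space-time.

\smallskip
\noindent{\bf The fluid subproblem:} The density $\rho$, velocity $v$ and pressure $p$ satisfy
\begin{align}
&\partial_t\rho+\dv(\rho v)=0,\label{mass}\\
&\partial_t(\rho v)+\dv(\rho v\otimes v)-\dv S+\nabla p=-\dv\big(\rho k(c)\nabla c\otimes\nabla c\big)+g.\label{mom}
\end{align}
Here $g$ is a body force. With $Dv$ the symmetric gradient, the viscous stress is
\[
S=2\nu(c)\big(Dv-\tfrac1d\dv v\,\mathbb I\big)+\nu_b(c)\dv v\,\mathbb I .
\]

\noindent{\bf The phase-field subproblem:} The concentration $c$ and chemical potential $\mu$ satisfy
\begin{align}
&\partial_t(\rho c)+\dv(\rho cv)=\dv\big(m(c)\nabla\mu\big),\label{CH}\\
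&\mu=\beta p+\Phi'(c)+\tfrac12k'(c)|\nabla c|^2-\rho^{-1}\dv\big(\rho k(c)\nabla c\big).\label{chem}
\end{align}

\noindent{\bf The coupling:} The specific volumes of the constituents add up, that is,
\[
\rho=\hat\rho(c):=(\alpha+\beta c)^{-1},\qquad 0<|\beta|<\alpha .
\]
On $\partial\Omega$ we require $v=0$ and $\partial_nc=\partial_n\mu=0$. At $t=0$ we require $(v,c)=(v_0,c_0)$, and we put $\rho_0=\hat\rho(c_0)$. The model of \cite{LT} has constant $k$. The gradient energy of the volume-fraction models corresponds to a multiple of $\hat\rho^3$.

We make the following assumptions.
\begin{itemize}
\item[(A1)] $k,m,\nu,\nu_b\in C^\infty([-1,1])$, with $k,m,\nu>0$ and $\nu_b\ge0$.
\item[(A2)] $\Phi\in C^2(-1,1)$, with $\Phi'(s)\to\pm\infty$ and $\Phi''(s)/|\Phi'(s)|\to\infty$ as $s\to\pm1$.
\item[(A3)] $v_0\in L^2(\Omega)$, $c_0\in H^1(\Omega)$, $|c_0|\le1$, $\Phi(c_0)\in L^1(\Omega)$, $c_0\not\equiv\pm1$, and $g\in L^2(Q_T)$ for all $T$.
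\end{itemize}
We extend $\Phi$ to $\pm1$ by its limits, which may be $+\infty$. Assumption (A2) holds for the Flory--Huggins potential
\[
\Phi_{\rm FH}(s)=(1+s)\log(1+s)+(1-s)\log(1-s)-\lambda_0s^2 .
\]
It also holds for $(1-s^2)^{-j}$, $j>0$, plus any smooth function. Regular potentials are covered in Remark~\ref{regular}. Some statements use the additional condition
\begin{itemize}
\item[(B)] $(1-s^2)^{-2}\le C(1+|\Phi(s)|)$ for $|s|<1$.
\end{itemize}

\subsection{Energy of the coupled problem}
The total energy is
\[
E(v,c)=\int\rho\Big(\tfrac12|v|^2+\Phi(c)+\tfrac12k(c)|\nabla c|^2\Big).
\]
Testing \eqref{mom} with $v$ and \eqref{CH} with $\mu$ leads formally to
\begin{equation}\label{energy}
\boxed{E(v(t),c(t))+\iint_{Q_t}\big(S:\nabla v+m(c)|\nabla\mu|^2\big)\le E(v_0,c_0)+\iint_{Q_t}g\cdot v.}
\end{equation}
The computation is carried out in Section~\ref{sec:approx}. For $v\in H^1_0$, integration by parts gives $\int|Dv-\frac1d\dv v\,\mathbb I|^2\ge\frac12\|\nabla v\|_2^2$. Hence the dissipation controls $\|v\|_{H^1}^2$.

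\subsection{Weak formulation}
Put $a=\hat\rho k$ and $\ell=\frac12k'+\beta a$. For a vector field $\phi$ and a scalar function $z$, define
\begin{align*}
\sM(\phi)&=\iint\Big(\rho v\cdot\partial_t\phi+\big(\rho v\otimes v-S+a(c)\nabla c\otimes\nabla c\big):\nabla\phi+g\cdot\phi\Big)+\int\rho_0v_0\cdot\phi(0),\\
\sC(z)&=\iint\Big(\big(\mu-\ell(c)|\nabla c|^2\big)z-k(c)\nabla c\cdot\nabla z\Big).
\end{align*}
We use the spaces
\[
\sV_T=\{z\in L^7(Q_T)\cap L^2H^1:\ \partial_tz\in L^2L^{3/2},\ z(T)=0\},\qquad \sV=\bigcup_T\sV_T,
\]
where functions are extended by zero for $t>T$. Smooth functions are dense in the reflexive space $\sV_T$. We denote by $\sV'$ the linear functionals that are continuous on every $\sV_T$; they are determined by their values on smooth functions. The exponent $7$ comes from the interpolation
\begin{equation}\label{interp}
L^\infty L^2\cap L^2H^{1/4}\subset L^\infty L^2\cap L^2L^{12/5}\subset L^{7/3}(Q_T).
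\end{equation}
Finally, fix $\lambda\ge0$ with $\Phi''\ge-\lambda$.

\begin{defn}\label{weak}
A \emph{weak solution} is a tuple $(v,c,\mu,p,\xi)$ with the following properties.
\begin{enumerate}
\item For all $T$, $v\in L^\infty L^2\cap L^2H^1_0$, $\mu\in L^2H^1$ and $c\in L^\infty H^1\cap L^2H^{5/4}\cap H^1L^{3/2}$. Moreover $|c|\le1$, $c(0)=c_0$, and \eqref{energy} holds for a.e.\ $t$.
\item Equation \eqref{mass} holds a.e., and for a.e.\ $t$ and all $\psi\in H^1(\Omega)$,
\[
\int\big(\partial_t(\rho c)\psi-\rho cv\cdot\nabla\psi+m(c)\nabla\mu\cdot\nabla\psi\big)=0 .
\]
\item $p,\xi\in\sV'$, and $\xi$ acts on smooth functions as a Radon measure on $[0,\infty)\times\overline\Omega$. For all $\phi\in C_c^\infty([0,\infty)\times\overline\Omega)^d$ vanishing on $\partial\Omega$ and all $z\in\sV$,
\begin{equation}\label{weakmom}
\sM(\phi)+\langle p,\dv\phi\rangle=0,\qquad \beta\langle p,z\rangle+\langle\xi,z\rangle=\sC(z).
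\end{equation}
\item For all $0\le\eta\in C_c^\infty([0,\infty))$ and all $z$ with $|z|\le1$ and $\eta z\in\sV$,
\begin{equation}\label{VI}
\langle\xi,\eta(z-c)\rangle\le\iint\eta\Big(\Phi(z)-\Phi(c)+\frac\lambda2|z-c|^2\Big).
\end{equation}
\end{enumerate}
\end{defn}

\begin{remark}
The identities \eqref{weakmom} are \eqref{mom} and \eqref{chem}, with $\xi$ in place of $\Phi'(c)$ and with the Neumann condition for $c$ built in. Inequality \eqref{VI} says that $\xi$ is a subgradient of the potential. Let $b\in C_c^\infty(-1,1)$ and let $\psi$ be a test function. Taking $z=c\pm\tau b(c)\psi$ and letting $\tau\to0$ gives
\[
\langle\xi,b(c)\psi\rangle=\iint\Phi'(c)b(c)\psi .
\]
In this sense $\xi$ can differ from $\Phi'(c)$ only at the pure phases.
\end{remark}

\subsection{Korteweg formulation and its regularization}
We change the unknown so that the gradient energy becomes the Dirichlet integral. Let
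\[
\Theta(s)=\int_0^s\sqrt{a},\qquad I=(\theta_-,\theta_+)=\Theta((-1,1)),\qquad \theta=\Theta(c).
\]
Define $r,G,h$ on $I$ by $r\circ\Theta=\hat\rho$, $G\circ\Theta=\hat\rho\Phi$ and $h=r/r'$. Since $\hat\rho'=-\beta\hat\rho^2$, the functions $r$ and $h$ are smooth on $\overline I$, and $r'$ does not vanish there. The energy becomes
\[
E=\int\Big(\tfrac12\rho|v|^2+\tfrac12|\nabla\theta|^2+G(\theta)\Big),\qquad \rho=r(\theta).
\]

By (A2), $\Phi$ is convex near $\pm1$, and so $\Phi/\Phi'\to0$ there. We have
\[
G'\circ\Theta=\hat\rho a^{-1/2}(\Phi'-\beta\hat\rho\Phi),\qquad G''\circ\Theta=\hat\rho a^{-1}\Phi''+O(|\Phi'|+|\Phi|).
\]
After increasing $\lambda$ once and for all, we obtain
\begin{equation}\label{G}
G''\ge-\lambda,\qquad |\Phi'|\le C(1+|G'\circ\Theta|),\qquad G'(s)\to\pm\infty\ \text{ as } s\to\theta_\pm .
\end{equation}

Let $A$ be the nonnegative Neumann Laplacian on $L^2(\Omega)$. Recall that $D(A^{1/2})=H^1$ and that $D(A^{s/2})\subset H^s$ for $0\le s\le2$. Set
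\begin{equation}\label{L}
\chi=A\theta+G'(\theta),\qquad L_\theta\phi=\phi\cdot\nabla\theta+h(\theta)\dv\phi=\frac{\dv(\rho\phi)}{r'(\theta)}.
\end{equation}
The continuity equation then reads $\partial_t\theta+L_\theta v=0$.

\begin{lem}\label{kort}
Let $\theta\in D(A)$ take values in $I$ a.e., with $G'(\theta)\in L^2$. If $\phi\in W^{1,7}_0$ and $\dv\phi\in H^1$, then
\[
\int\chi L_\theta\phi=\int a\nabla c\otimes\nabla c:\nabla\phi-\frac1\beta\int\Big(\big(\Phi'(c)+\ell|\nabla c|^2\big)\dv\phi+k\nabla c\cdot\nabla\dv\phi\Big).
\]
\end{lem}

\begin{proof}
Truncating $\theta$ shows that $G(\theta)\in W^{1,1}$, with gradient $G'(\theta)\nabla\theta$. Integration by parts gives
\begin{align*}
\int\chi\,\phi\cdot\nabla\theta&=\int\nabla\theta\otimes\nabla\theta:\nabla\phi-\int\big(\tfrac12|\nabla\theta|^2+G\big)\dv\phi,\\
\int\chi\,h\dv\phi&=\int h\nabla\theta\cdot\nabla\dv\phi+\int\big(h'|\nabla\theta|^2+hG'\big)\dv\phi .
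\end{align*}
From $h\circ\Theta=-\sqrt a/(\beta\hat\rho)$ we compute
\[
hG'-G=-\Phi'/\beta,\qquad h\sqrt a=-k/\beta,\qquad (h'-\tfrac12)a=-\ell/\beta .
\]
Adding the two identities and using $\nabla\theta=\sqrt a\,\nabla c$ proves the claim.
\end{proof}

Since $\beta\rho c=1-\alpha\rho$, equation \eqref{CH} is equivalent, given \eqref{mass}, to $\dv v=\beta\dv(m\nabla\mu)$. Lemma~\ref{kort} lets us eliminate the pressure. We also relax the continuity equation by a term of Allen--Cahn type. The test space is
\[
\sW_T=\{\phi\in L^4H^1_0\cap H^1L^{3/2}:\ \phi(T)=0\}\subset C([0,T];L^2).
\]

\begin{defn}\label{epssol}
Let $0\le\ep\le1$. A triple $(v,\theta,\mu)$ is an \emph{$\ep$-solution} if, for every $T$,
\[
v\in L^\infty L^2\cap L^2H^1_0,\quad \theta\in L^\infty H^1\cap L^2D(A),\quad G'(\theta)\in L^2(Q_T),\quad \mu\in L^2H^1,
\]
if $\theta\in I$ a.e.\ and $\int\mu=0$, and if the following hold with $f=-\ep r'(\theta)\chi$:
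\begin{align}
&\partial_t\theta+L_\theta v=-\ep\chi,\qquad\theta(0)=\Theta(c_0),\label{R1}\\
&\beta\int m(c)\nabla\mu\cdot\nabla\psi=\int v\cdot\nabla\psi\qquad\text{for all }\psi\in H^1,\label{R2}\\
&\begin{aligned}\iint\chi L_\theta\phi={}&-\iint\big(\rho v\cdot\partial_t\phi+\rho v\otimes v:\nabla\phi+\tfrac12fv\cdot\phi\big)-\int\rho_0v_0\cdot\phi(0)\\
&+\iint\big(S:\nabla\phi+\beta^{-1}\nabla\mu\cdot\phi-g\cdot\phi\big)\qquad\text{for all }\phi\in\sW_T .\end{aligned}\label{R3}
\end{align}
In addition, \eqref{energy} must hold for a.e.\ $t$ with $\ep\iint_{Q_t}\chi^2$ added on the left.
\end{defn}

Every term of \eqref{R3} is continuous on $\sW_T$, because $v,\nabla\theta\in L^4L^3$, $v\otimes v\in L^{4/3}L^2$ and $\chi\in L^2L^2$. Equation \eqref{R1} is the same as
\begin{equation}\label{massf}
\partial_t\rho+\dv(\rho v)=f .
\end{equation}
If $\phi\in\sW_T\cap L^7W^{1,7}$ and $\dv\phi\in L^2H^1$, Lemma~\ref{kort} turns \eqref{R3} into
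\begin{equation}\label{R3'}
\iint\Phi'(c)\dv\phi=\sC(\dv\phi)+\beta\sM(\phi)+\frac\beta2\iint fv\cdot\phi .
\end{equation}
In particular, smooth solutions of \eqref{mass}--\eqref{chem} with $|c|<1$ are $0$-solutions, once the common additive constant in $\mu$ and $\beta p$ is fixed by $\int\mu=0$.

\subsection{Main results}
Assumptions (A1)--(A3) are in force throughout. Let $\delta_0>0$ be the distance from the mean value of $\rho_0$ to the set $\{\hat\rho(1),\hat\rho(-1)\}$. Our first two results are a priori estimates.

\begin{thm}\label{T1}
For every $T>0$ there are $\ep_0,C>0$ such that every $\ep$-solution with $0\le\ep\le\ep_0$ satisfies
\[
\|\Phi'(c)\|_{L^1(Q_T)}+\|c\|_{L^2(0,T;H^{5/4}(\Omega))}\le C .
\]
The constants depend on the data only through upper bounds for $E(v_0,c_0)$, $\|g\|_{L^2(Q_{T+1})}$ and $1/\delta_0$.
\end{thm}

\begin{thm}\label{T2}
If also {\rm(B)} holds, then, with constants of the same kind,
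\[
\iint_{Q_T}|\Phi'(c)|\,|\log(1-c^2)|\le C .
\]
\end{thm}

The third result is global existence.

\begin{thm}\label{T3}
There is a weak solution on $[0,\infty)$ in the sense of Definition~\ref{weak}. It satisfies $|c|<1$ a.e.\ and $\Phi'(c)\in L^1(Q_T)$ for all $T$. If {\rm(B)} holds, then $\xi=\Phi'(c)$, so that \eqref{mass}--\eqref{chem} hold in the ordinary sense of distributions.
\end{thm}

The last result explains why we allow $\xi\ne\Phi'(c)$ for weak singularities.

\begin{thm}\label{T4}
Let $\Phi=\Phi_{\rm FH}$. There are a force $g\in L^2((0,\infty)\times\Omega)$ and a smooth solution on $[0,1)\times\overline\Omega$, with $|c|<1$, that have the following property. The solution extends to a global weak solution, and for every such extension the measure $\xi$ charges $\{1\}\times\Omega$.
\end{thm}

We do not know whether $\xi$ can be singular when $g=0$. Uniqueness and degenerate mobilities are not addressed.

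\section{Regularity results}\label{sec:reg}

Fix an $\ep$-solution and $T>0$, and put $T'=T+1$. In this section time norms are taken over $(0,T')$, and $C$ denotes constants as in Theorem~\ref{T1}. The energy inequality and \eqref{R1} give
\begin{equation}\label{basic}
\begin{gathered}
\|v\|_{L^\infty L^2\cap L^2H^1}+\|\theta\|_{L^\infty H^1}+\|\mu\|_{L^2H^1}+\|\Phi(c)\|_{L^\infty L^1}+\sqrt\ep\,\|\chi\|_{L^2L^2}\le C,\\
\|\partial_t\theta\|_{L^2L^{3/2}}\le C,\qquad\|f\|_{L^2L^2}\le C\sqrt\ep .
\end{gathered}
\end{equation}
We fix $\eta\in C^\infty([0,T'];[0,1])$ with $\eta=1$ on $[0,T]$ and $\eta(T')=0$.

\subsection{Construction of test functions}
We use the Bogovski\u{\i} operator $\sB$ of $\Omega$; see \cite{GHH}. It is linear and acts on functions $w$ of mean zero. For $1<q<\infty$ and $w\in L^q$ it satisfies $\dv\sB w=w$ and
\begin{equation}\label{bog}
\|\sB w\|_{W^{1,q}_0}\le C_q\|w\|_q,\qquad \|\sB w\|_q\le C_q\sup\Big\{\int wy:\ \|y\|_{W^{1,q'}}\le1\Big\}.
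\end{equation}

By \eqref{L}, a function $\zeta$ can be of the form $L_\theta\phi$ with $\phi|_{\partial\Omega}=0$ only if $\int r'(\theta)\zeta=0$. We therefore introduce the corrector
\[
Mz(t)=\frac{\int r'(\theta)z}{\int r'(\theta)} .
\]
It is an average of $z$ against a probability density that is bounded above and below. Put
\begin{gather*}
\|w\|_*=\sup\Big\{\int wy:\ \|y\|_{H^1}+\|y\|_\infty\le1\Big\},\\
\sN(z)=\|z\|_{L^\infty L^3}+\|z\|_{L^2L^4}+\Big(\int_0^{T'}\|\partial_tz\|_*^2\,dt\Big)^{1/2}.
\end{gather*}

\begin{lem}\label{lift}
If $z\in L^\infty(Q_{T'})\cap H^1L^{3/2}$ and $z(T')=0$, then
\[
\Big|\iint\chi\,(z-Mz)\Big|\le C\,\sN(z).
\]
\end{lem}

\begin{proof}
Define
\[
\zeta=z-Mz,\qquad \psi=\sB\big(r'(\theta)\zeta\big),\qquad \phi=\psi/\rho .
\]
The function $r'(\theta)\zeta$ has mean zero and lies in $L^\infty(Q_{T'})\cap H^1L^{3/2}$. Hence $\psi\in L^\infty W^{1,4}_0\cap H^1L^{3/2}$. In particular $\psi$ is bounded, and $\phi\in\sW_{T'}$. By \eqref{L}, $L_\theta\phi=\zeta$. It remains to bound the right-hand side of \eqref{R3}.

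By \eqref{bog} and Sobolev embedding,
\begin{equation}\label{psi}
\|\nabla\psi\|_3+\|\psi\|_6\le C\|z\|_3,\qquad \|\psi\|_\infty\le C\|z\|_4 .
\end{equation}
To estimate $\partial_t\psi$, note that $r'(\theta)$ is bounded in $H^1\cap L^\infty$, uniformly in time. Thus
\[
\Big|\frac{d}{dt}Mz\Big|\le C\big(\|\partial_t\theta\|_{3/2}\|z\|_3+\|\partial_tz\|_*\big).
\]
If $\|y\|_{W^{1,6}}\le1$, then $y$ and $r'(\theta)y$ are bounded in $H^1\cap L^\infty$, and
\[
\int y\,\partial_t\big(r'(\theta)\zeta\big)=\int r''(\theta)\partial_t\theta\,\zeta y+\int\partial_tz\;r'(\theta)y-\Big(\frac d{dt}Mz\Big)\int r'(\theta)y .
\]
The second bound in \eqref{bog}, with $q=6/5$, therefore gives
\begin{equation}\label{psit}
\|\partial_t\psi\|_{6/5}\le C\big(\|\partial_t\theta\|_{3/2}\|z\|_3+\|\partial_tz\|_*\big).
\end{equation}

We now go through the terms of \eqref{R3}. By \eqref{massf}, the inertial integrand is
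\[
\rho v\cdot(\partial_t\phi+v\cdot\nabla\phi)+\tfrac12fv\cdot\phi=v\cdot\partial_t\psi+v\cdot(v\cdot\nabla)\psi+\Big(\dv v-\frac f{2\rho}\Big)v\cdot\psi .
\]
Its integral over $\Omega$ is bounded by
\[
\|v\|_6\|\partial_t\psi\|_{6/5}+\|v\|_3^2\|\nabla\psi\|_3+C\big(\|\nabla v\|_2+\|f\|_2\big)\|v\|_3\|\psi\|_6 .
\]
By \eqref{basic}, \eqref{psi} and \eqref{psit}, the time integral of this expression is at most $C\sN(z)$. For the viscous term,
\[
\Big|\int S:\nabla\phi\Big|\le C\|\nabla v\|_2\big(\|\nabla\psi\|_2+\|\psi\|_\infty\|\nabla\theta\|_2\big)\le C\|\nabla v\|_2\|z\|_4 .
\]
The terms containing $\mu$, $g$ and $v_0$ are bounded by $C\sup_t\|\psi(t)\|_2\le C\|z\|_{L^\infty L^3}$.
\end{proof}

\subsection{The spatial regularity result}
We prove Theorem~\ref{T1} in two steps.

\smallskip
\noindent{\bf Step 1: the bound in $L^1$.} By \eqref{massf} and \eqref{basic}, $|\int\rho(t)-\int\rho_0|\le C\sqrt\ep$. Choose $\ep_0$ so that the mean of $\rho(t)$ stays at distance at least $\delta_0/2$ from $\hat\rho(\pm1)$ on $[0,T']$. The functions $\theta_\pm-\theta$ and $r(\theta_\pm)-\rho$ have fixed signs, so
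\[
|\theta_\pm-M\theta|\ge C^{-1}\int|\theta_\pm-\theta|\ge C^{-1}\Big|\int\big(r(\theta_\pm)-\rho\big)\Big|\ge2\delta_1,
\]
where $\delta_1>0$ is a constant of the allowed kind.

The function $G'(s)+\lambda s$ is nondecreasing and is bounded on $[\theta_-+\delta_1,\theta_+-\delta_1]$. Hence $G'\ge-C$ to the right of this interval and $G'\le C$ to its left. It follows that
\[
G'(s)(s-M\theta)\ge\delta_1|G'(s)|-C\qquad\text{for all }s\in I .
\]
Apply Lemma~\ref{lift} to $z=\eta\theta$, for which $\sN(z)\le C$. Since $\int A\theta\,(\theta-M\theta)=\|\nabla\theta\|_2^2\ge0$, we obtain
\begin{equation}\label{L1}
\iint\eta\,|G'(\theta)|\le C .
\end{equation}
By \eqref{G}, this is the first estimate of the theorem.

\smallskip
\noindent{\bf Step 2: the gain of a quarter of a derivative.} Let
\[
X^2=\int_0^{T'}\eta\,\|A^{5/8}\theta\|_2^2\,dt,
\]
which is finite because $\theta\in L^2D(A)$. Let $\Pi_j$ be the projection onto the first $j$ eigenfunctions of $A$. The function $z_j=\eta A^{1/4}\Pi_j\theta$ is admissible in Lemma~\ref{lift}. The embeddings $D(A^{1/4})\subset L^3$ and $D(A^{3/8})\subset L^4$ give, uniformly in $j$,
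\[
\|A^{1/4}\Pi_jy\|_3\le C\|y\|_{H^1},\qquad \|A^{1/4}\Pi_j\theta\|_4\le C\big(1+\|A^{5/8}\theta\|_2\big).
\]
By duality, the first bound yields $\|A^{1/4}\Pi_j\partial_t\theta\|_*\le C\|\partial_t\theta\|_{3/2}$. Thus $\sN(z_j)\le C(1+X)$. Since $\chi\in L^2L^2$, we may let $j\to\infty$ in Lemma~\ref{lift}. Using $\int A\theta=0$, we find
\begin{equation}\label{key}
X^2+\iint\eta\,G'(\theta)A^{1/4}\theta\le C(1+X)+\iint\eta\,G'(\theta)\,M(A^{1/4}\theta).
\end{equation}
We have $|M(A^{1/4}\theta)|\le C\|\theta\|_{H^1}\le C$, so the last term is bounded by \eqref{L1}.

It remains to bound the second term from below. The function $G_\lambda(s)=G(s)+\frac\lambda2s^2$ is convex. The Neumann heat semigroup preserves positivity, constants and integrals. By convexity and Jensen's inequality,
\begin{equation}\label{jensen}
\int G_\lambda'(\theta)\big(\theta-e^{-\tau A}\theta\big)\ge\int G_\lambda(\theta)-\int G_\lambda\big(e^{-\tau A}\theta\big)\ge0 .
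\end{equation}
For a constant $c_*>0$ we have
\[
A^{1/4}\theta=c_*\int_0^\infty\big(\theta-e^{-\tau A}\theta\big)\tau^{-5/4}\,d\tau,
\]
with convergence in $L^2$. Hence
\[
\int G'(\theta)A^{1/4}\theta\ge-\lambda\int\theta A^{1/4}\theta\ge-C .
\]
Now \eqref{key} reads $X^2\le C(1+X)$, and $\theta$ is bounded in $L^2(0,T;H^{5/4})$. The same holds for $c=\Theta^{-1}(\theta)$ by Moser's composition estimate in $H^{5/4}\cap L^\infty$. This proves Theorem~\ref{T1}. \qed

\subsection{The equi-integrability result}
We now prove Theorem~\ref{T2}. Let
\[
b(s)=\log\frac{s-\theta_-}{\theta_+-s},\qquad b_j=\max\{-j,\min\{b,j\}\}.
\]
Then $0<b'(\theta)\le C(1-c^2)^{-1}$. By (B) and \eqref{basic},
\[
\|b'(\theta)\|_{L^\infty L^2}+\|b(\theta)\|_{L^\infty L^4}\le C .
\]
Each $b_j$ is Lipschitz and piecewise smooth, and \eqref{R1} gives
\[
\partial_tb_j(\theta)=-v\cdot\nabla b_j(\theta)-b_j'(\theta)\big(h(\theta)\dv v+\ep\chi\big).
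\]
We multiply by $y\in H^1\cap L^\infty$ and integrate the first term by parts. This yields
\[
\|\partial_tb_j(\theta)\|_*\le C\|b(\theta)\|_3\|v\|_{H^1}+C\|b'(\theta)\|_2\big(\|\nabla v\|_2+\ep\|\chi\|_2\big).
\]
Thus $\sN(\eta b_j(\theta))\le C$ and $|Mb_j(\theta)|\le C$, uniformly in $j$. Lemma~\ref{lift} and \eqref{L1} imply
\[
\iint\eta\big(b_j'(\theta)|\nabla\theta|^2+G'(\theta)b_j(\theta)\big)\le C .
\]
Near each endpoint of $I$, the functions $G'$ and $b_j$ have the same sign. Therefore $G'b_j\ge|G'||b_j|-C$. Letting $j\to\infty$, we obtain $\iint\eta|G'(\theta)||b(\theta)|\le C$. Since $|\log(1-c^2)|\le C(1+|b(\theta)|)$, the theorem follows from \eqref{G} and \eqref{L1}. \qed

\section{Existence result}\label{sec:exist}

We construct $\ep$-solutions for $\ep>0$, and then let $\ep\to0$ with the help of Theorems~\ref{T1} and~\ref{T2}. Both limit passages use the Aubin--Lions--Simon theorem \cite{S} and the following standard fact.

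\begin{lem}\label{compact}
Let $\rho_n\to\rho$ a.e.\ in $Q_T$, with $C^{-1}\le\rho_n\le C$. Let $v_n$ be bounded in $L^\infty L^2$, with $v_n\rightharpoonup v$ in $L^2H^1_0$. Suppose that, for every $\phi$ in a dense subset of $L^2(\Omega)^d$, the functions $t\mapsto\int\rho_nv_n\cdot\phi$ are bounded in $W^{1,1}(0,T)$ for large $n$. Then $v_n\to v$ in $L^2(Q_T)$.
\end{lem}

\begin{proof}
The embedding $W^{1,1}(0,T)\subset L^2(0,T)$ is compact. Hence $\int\rho_nv_n\cdot\phi\to\int\rho v\cdot\phi$ in $L^2(0,T)$, first for the given $\phi$, and then by density for all $\phi\in L^2$.

Let $P_j$ be the spectral projections of the Dirichlet Laplacian. For fixed $j$ it follows that $\iint\rho_nv_n\cdot P_jv_n\to\iint\rho v\cdot P_jv$. Moreover, $v_n-P_jv_n\to0$ in $L^2(Q_T)$ as $j\to\infty$, uniformly in $n$. Thus $\iint\rho_n|v_n|^2\to\iint\rho|v|^2$, and $\sqrt{\rho_n}\,v_n$ converges strongly.
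\end{proof}

\subsection{Approximate solutions}\label{sec:approx}

\begin{prop}\label{approx}
Let $0<\ep\le1$, and suppose that $c_0$ takes values in a compact subset of $(-1,1)$. Then an $\ep$-solution exists.
\end{prop}

\begin{proof}
{\bf Galerkin approximation.} Choose increasing finite-dimensional spaces $X_N\subset C_c^\infty(\Omega)^d$ whose union is dense in $H^1_0$. Let $v_{0,N}$ be the projection of $v_0$ onto $X_N$ in $L^2(\rho_0\,dx)$.

Given $w\in C([0,\tau];X_N)$ with $\sup_t\|w\|_2\le R$, consider
\begin{equation}\label{AC}
\partial_t\theta+\ep A\theta+w\cdot\nabla\theta+h(\theta)\dv w+\ep G'(\theta)=0,\qquad\theta(0)=\Theta(c_0).
\end{equation}
By \eqref{G} there is an interval $J=[s_-,s_+]\subset I$, depending on $\ep$, $N$, $R$ and the range of $c_0$, which contains the range of $\theta(0)$ and satisfies $\pm\ep G'(s_\pm)\ge\sup|h|\,\sup|\dv w|$. Extend $h$ and $G'$ from $J$ by constants. The resulting semilinear equation has Lipschitz nonlinearities. It has a unique solution in $L^2D(A)\cap H^1L^2$, which depends continuously on $w$. The constants $s_-$ and $s_+$ are a subsolution and a supersolution, so $\theta\in J$, and $\theta$ solves \eqref{AC}.

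With $c,\rho,\chi,f$ computed from this $\theta$, we seek $v\in H^1(0,\tau;X_N)$ with $v(0)=v_{0,N}$ and
\begin{equation}\label{ODE}
\int\Big(\rho(\partial_tv+w\cdot\nabla v)+\tfrac12fv+\beta^{-1}\nabla\mu-g\Big)\cdot\phi+\int S:\nabla\phi=\int\chi L_\theta\phi
\end{equation}
for all $\phi\in X_N$. Here $\mu$ is the mean-zero solution of \eqref{R2}; it is linear in $v$, and $\|\nabla\mu\|_2\le C\|v\|_2$.

System \eqref{ODE} is a linear ordinary differential equation. Its mass matrix is uniformly positive and its coefficients are bounded in $L^2(0,\tau)$. For $R>\|v_{0,N}\|_2$ and small $\tau$, the map $w\mapsto v$ is therefore a continuous compact map of the ball of radius $R$ into itself. Schauder's theorem gives a fixed point $v=w$.

At the fixed point \eqref{massf} holds. Take $\phi=v$ in \eqref{ODE} and $\psi=\mu$ in \eqref{R2}, and multiply \eqref{AC} by $\chi$. This gives
\begin{gather*}
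\frac d{dt}\int\tfrac12\rho|v|^2+\int\big(S:\nabla v+m|\nabla\mu|^2-g\cdot v\big)=\int\chi L_\theta v,\\
\frac d{dt}\int\Big(\tfrac12|\nabla\theta|^2+G(\theta)\Big)+\ep\|\chi\|_2^2=-\int\chi L_\theta v .
\end{gather*}
The sum is the energy identity. It bounds $\|v\|_2$ and $\|\theta\|_{H^1}$ on any finite time interval. On such an interval $R$ and $J$ can thus be kept fixed, and the construction can be repeated with a fixed time step. We obtain global approximations $(v_N,\theta_N,\mu_N)$. By \eqref{massf}, they satisfy \eqref{R3} for $\phi\in C^1([0,T];X_N)$ with $\phi(T)=0$.

\smallskip
\noindent{\bf The limit $N\to\infty$.} The bounds \eqref{basic} hold uniformly in $N$. Since $G''\ge-\lambda$,
\[
\|A\theta_N\|_2^2+\|G'(\theta_N)\|_2^2\le\|\chi_N\|_2^2+2\lambda\|\nabla\theta_N\|_2^2 .
\]
So, for fixed $\ep$, $\theta_N$ is bounded in $L^2D(A)$ and $G'(\theta_N)$ is bounded in $L^2(Q_T)$. Along a subsequence, for every $T$, we have $\theta_N\to\theta$ in $L^2H^1\cap C([0,T];L^2)$ and a.e. By \eqref{G} and Fatou's lemma, $\theta\in I$ a.e. Hence $\chi_N\rightharpoonup\chi$ in $L^2(Q_T)$.

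Along a further subsequence $v_N\rightharpoonup v$ and $\mu_N\rightharpoonup\mu$ in $L^2H^1$. Lemma~\ref{compact} gives $v_N\to v$ in $L^2(Q_T)$. Every nonlinear term in \eqref{R1}--\eqref{R3} is now the product of a weakly and a strongly convergent factor in $L^2(Q_T)$, and we can pass to the limit. Identity \eqref{R3} extends to $\sW_T$ by density. The energy inequality follows from lower semicontinuity and Fatou's lemma.
\end{proof}

\subsection{Uniform estimates}
Let $c_0$ satisfy (A3), and put $\theta_0=\Theta(c_0)$. For small $\ep$, let $\tilde\theta_\ep$ be the truncation of $\theta_0$ to $[\theta_-+\ep,\theta_+-\ep]$, and put $c_{0,\ep}=\Theta^{-1}(\tilde\theta_\ep)$. Then $\tilde\theta_\ep\to\theta_0$ in $H^1$. By \eqref{G}, $G(\tilde\theta_\ep)\le G(\theta_0)$ for small $\ep$. Hence
\[
\limsup_{\ep\to0}E(v_0,c_{0,\ep})\le E(v_0,c_0).
\]

Let $(v_\ep,\theta_\ep,\mu_\ep)$ be an $\ep$-solution with data $(v_0,c_{0,\ep})$, and put $\xi_\ep=\Phi'(c_\ep)$. For each $T$, the bounds \eqref{basic} and Theorem~\ref{T1} hold uniformly for small $\ep$. In particular, $\theta_\ep$ is bounded in $L^\infty H^1\cap L^2H^{5/4}\cap H^1L^{3/2}$. Along a sequence $\ep\to0$, for every $T$,
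\begin{equation}\label{conv}
\begin{aligned}
&c_\ep\to c&&\text{in }L^2H^1\cap C([0,T];L^2),\text{ in }L^q(Q_T)\text{ for }q<\infty,\text{ and a.e.},\\
&\partial_tc_\ep\rightharpoonup\partial_tc&&\text{in }L^2L^{3/2},\\
&(v_\ep,\mu_\ep)\rightharpoonup(v,\mu)&&\text{in }L^2H^1,\\
&f_\ep\to0&&\text{in }L^2(Q_T).
\end{aligned}
\end{equation}
By Fatou's lemma, $|c|<1$ a.e.\ and $\Phi'(c)\in L^1(Q_T)$.

For $\phi\in C_c^\infty(\Omega)^d$, identity \eqref{R3'} and the $L^1$ bound on $\xi_\ep$ show that $t\mapsto\int\rho_\ep v_\ep\cdot\phi$ is bounded in $W^{1,1}(0,T)$. By Lemma~\ref{compact},
\begin{equation}\label{convv}
v_\ep\to v\quad\text{in }L^2(Q_T).
\end{equation}
Finally, $v_\ep$ is bounded in $L^{10/3}(Q_T)$. By \eqref{interp}, $\nabla c_\ep$ is bounded in $L^{7/3}(Q_T)$.

\subsection{Identification of the reaction term}
Let $z\in\sV_T$, let $\bar z(t)$ be its spatial mean, and put $\phi=\sB(z-\bar z)$. By \eqref{bog},
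\[
\|\phi\|_{L^7W^{1,7}}+\|\partial_t\phi\|_{L^2L^2}+\|\phi(0)\|_2+\sup_t|\bar z|\le C\|z\|_{\sV_T}.
\]
Thus $\phi$ is admissible in \eqref{R3'}. Writing $\sC_\ep$ and $\sM_\ep$ for the functionals of the $\ep$-solution, we have
\begin{equation}\label{xi}
\iint\xi_\ep z=\iint\xi_\ep\bar z+\sC_\ep(z-\bar z)+\beta\sM_\ep(\phi)+\frac\beta2\iint f_\ep v_\ep\cdot\phi .
\end{equation}
The following families are bounded: $\xi_\ep$ in $L^1(Q_T)$; $|\nabla c_\ep|^2$, $|v_\ep|^2$ and $f_\ep v_\ep$ in $L^{7/6}(Q_T)$; and $\nabla v_\ep$, $\mu_\ep$ and $\nabla c_\ep$ in $L^2(Q_T)$. So \eqref{xi} shows that $\xi_\ep$ is bounded in the dual of $\sV_T$. Along a subsequence,
\[
\iint\xi_\ep z\to\langle\xi,z\rangle\qquad\text{for all }z\in\sV,
\]
with $\xi\in\sV'$. By the $L^1$ bound, $\xi$ acts on smooth functions as a Radon measure.

Let $0\le\eta\in C_c^\infty([0,T))$, and apply \eqref{xi} to $z_\ep=\eta(c_\ep-c)$. By \eqref{conv}, $z_\ep\to0$ in $L^7(Q_T)\cap L^2H^1\cap C([0,T];L^2)$. Hence all terms on the right tend to zero, except possibly $\iint\rho_\ep v_\ep\cdot\partial_t\phi_\ep$. That term tends to zero as well, because $\partial_t\phi_\ep\rightharpoonup0$ in $L^2(Q_T)$ and $\rho_\ep v_\ep$ converges strongly by \eqref{convv}. Consequently,
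\begin{equation}\label{prod}
\iint\eta\,\xi_\ep c_\ep\to\langle\xi,\eta c\rangle .
\end{equation}
For $|z|\le1$, the bound $\Phi''\ge-\lambda$ gives the pointwise inequality
\[
\xi_\ep(z-c_\ep)\le\Phi(z)-\Phi(c_\ep)+\frac\lambda2|z-c_\ep|^2 .
\]
Multiply by $\eta$ and integrate. Then \eqref{prod} and Fatou's lemma yield \eqref{VI}.

\subsection{Passing to the limit}
Since $\nabla c_\ep\to\nabla c$ strongly in $L^2(Q_T)$, and by \eqref{convv}, we have $\sM_\ep(\phi)\to\sM(\phi)$ and $\sC_\ep(z)\to\sC(z)$ for smooth $\phi$ and $z$. By \eqref{interp}, $\sC\in\sV'$. Define
\[
p=\beta^{-1}(\sC-\xi)\in\sV' .
\]
The limit of \eqref{R3'} is then \eqref{weakmom}. The limit of \eqref{massf} is \eqref{mass}. Equation \eqref{R2} is preserved, and together with \eqref{mass} and $\beta\rho c=1-\alpha\rho$ it gives item (2) of Definition~\ref{weak}. Item (1) follows from \eqref{conv}, Theorem~\ref{T1} and lower semicontinuity.

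If (B) holds, Theorem~\ref{T2} shows that $\xi_\ep$ is equi-integrable on $Q_T$. By Vitali's theorem, $\xi_\ep\to\Phi'(c)$ in $L^1(Q_T)$, so $\xi=\Phi'(c)$. This proves Theorem~\ref{T3}. \qed

\begin{remark}\label{regular}
A global weak solution also exists if (A2) is replaced by $\Phi\in C^2([-1,1])$. This covers the quartic double well with the constraint $|c|\le1$, and the double obstacle potential. To see it, use $\Phi+\ep\Phi_{\rm FH}$ in the $\ep$-problem. The proof of Theorem~\ref{T1} uses the potential only through a lower bound, the first two properties in \eqref{G}, and bounds for $G'$ on compact subsets of $I$. All of these are uniform in $\ep$. Since $\ep\Phi_{\rm FH}\to0$ uniformly, the initial energies converge and the limit passage is unchanged. Only the conclusion $|c|<1$ a.e.\ is lost.
\end{remark}

\section{An impact for the Flory--Huggins potential}\label{sec:impact}

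We prove Theorem~\ref{T4} by driving the mixture into the heavier pure phase on a whole ball at once.

\smallskip
\noindent{\bf The smooth solution.} Let $\rho^*>\rho_*$ be the two values $\hat\rho(\pm1)$, and put $\delta=(\rho^*-\rho_*)/2$. Choose $\vartheta\in C^\infty(\overline\Omega;[0,1])$ that equals $1$ near $\partial\Omega$ and whose zero set is a closed ball $\overline B\subset\Omega$. Choose $j\in C_c^\infty(\Omega)^d$ with $\dv j=-1$ on a neighborhood $U$ of $\overline B$. For $0\le t\le1$ set
\[
\rho=\rho^*-\delta\vartheta^2+\sigma(1-t)\dv j,\qquad v=\sigma j/\rho,\qquad c=\hat\rho^{-1}(\rho).
\]
Take $\sigma>0$ small. Then $\rho$ stays away from $\rho_*$ everywhere, and away from $\rho^*$ outside $U$. In $U$ we have
\[
\rho^*-\rho=\delta\vartheta^2+\sigma(1-t).
\]
Thus $v$ and $c$ are smooth on $[0,1]\times\overline\Omega$, and $|c|<1$ for $t<1$. Equation \eqref{mass} and the boundary conditions for $v$ and $c$ hold.

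Define $\mu$ by \eqref{R2}, then $p$ by \eqref{chem}, and finally $g$ by \eqref{mom}. Put $g=0$ for $t\ge1$. Up to a bounded function, $g$ equals $-\beta^{-1}\Phi_{\rm FH}''(c)\nabla c$. This term is bounded outside $U$, and in $U$ it is at most $C\vartheta/(\vartheta^2+1-t)$. Since
\[
\int_0^1\frac{\vartheta^2\,dt}{(\vartheta^2+1-t)^2}\le1,
\]
we have $g\in L^2$.

\smallskip
\noindent{\bf Existence of an extension.} As $\Phi_{\rm FH}$ is bounded, the state $(v(1),c(1))$ satisfies (A3). Theorem~\ref{T3} provides a weak solution starting from it at $t=1$. On $(0,1)$ we take $\xi=\Phi_{\rm FH}'(c)$, which lies in $L^2(Q_1)$. The identities and inequalities of Definition~\ref{weak} on the two time intervals add up, and the terms at $t=1$ cancel. So the two pieces form a global weak solution.

\smallskip
\noindent{\bf The atom.} Consider any weak solution that agrees with the smooth one for $t<1$. Take $0\le\psi\in C_c^\infty(B)$ with $\psi\not\equiv0$, and let $y(t)=\int\rho\psi$. By \eqref{mass}, $y'=\int\rho v\cdot\nabla\psi$.

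Test \eqref{weakmom} with $\nabla\psi$ times a function of $t$. This shows that $y''$ is a measure, whose atom at $t=1$ has mass
\[
-\frac1\beta\int_{\{1\}\times\Omega}\Delta\psi\,d\xi .
\]
For $t<1$ we have $y'=\sigma\int\psi>0$. On the other hand, $y(1)=\rho^*\int\psi$ is the largest value that $y$ can take, so $y'(1+)\le0$. Hence $y'$ jumps at $t=1$, and $\xi$ charges $\{1\}\times\Omega$. This proves Theorem~\ref{T4}. \qed

\begin{thebibliography}{99}

\bibitem{A09} H.~Abels. Existence of weak solutions for a diffuse interface model for viscous, incompressible fluids with general densities. {\em Comm. Math. Phys.}, 289:45--73, 2009.

\bibitem{A09a} H.~Abels. On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities. {\em Arch. Ration. Mech. Anal.}, 194:463--506, 2009.

\bibitem{A12} H.~Abels. Strong well-posedness of a diffuse interface model for a viscous, quasi-incompressible two-phase flow. {\em SIAM J. Math. Anal.}, 44:316--340, 2012.

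\bibitem{ADG} H.~Abels, D.~Depner, and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. {\em J. Math. Fluid Mech.}, 15:453--480, 2013.

\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. {\em Math. Models Methods Appl. Sci.}, 22:1150013, 2012.

\bibitem{AGW} H.~Abels, H.~Garcke, and J.~Wittmann. Diffuse interface models for two-phase flows with phase transition: modeling and existence of weak solutions. Preprint, 2025.

\bibitem{BRSS} E.~Bonetti, E.~Rocca, R.~Scala, and G.~Schimperna. On the strongly damped wave equation with constraint. {\em Comm. Partial Differential Equations}, 42:1042--1064, 2017.

\bibitem{BDL} D.~Bresch, B.~Desjardins, and C.-K.~Lin. On some compressible fluid models: Korteweg, lubrication, and shallow water systems. {\em Comm. Partial Differential Equations}, 28:843--868, 2003.

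\bibitem{CMT} S.~\v{C}ani\'c, B.~Muha, and K.~Tawri. Existence and regularity results for a nonlinear fluid-structure interaction problem with three-dimensional structural displacement. arXiv:2409.06939, 2024.

\bibitem{FFLW1} M.~Fei, X.~Fei, Y.~Liu, and H.~Wu. Weak solutions and incompressible limit of a quasi-incompressible Navier--Stokes/Cahn--Hilliard model for viscous two-phase flows. Preprint, 2025.

\bibitem{FFLW2} M.~Fei, X.~Fei, Y.~Liu, and H.~Wu. Preprint on global weak solutions of a quasi-incompressible diffuse-interface model with a singular potential, 2026. Cited from memory.

\bibitem{FLM} E.~Feireisl, Y.~Lu, and J.~M\'alek. On PDE analysis of flows of quasi-incompressible fluids. {\em ZAMM Z. Angew. Math. Mech.}, 96:491--508, 2016.

\bibitem{FK} H.~Freist\"uhler and M.~Kotschote. Phase-field and Korteweg-type models for the time-dependent flow of compressible two-phase fluids. {\em Arch. Ration. Mech. Anal.}, 224:1--20, 2017.

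\bibitem{GHH} M.~Gei{\ss}ert, H.~Heck, and M.~Hieber. On the equation $\dv u=g$ and Bogovski\u{\i}'s operator in Sobolev spaces of negative order. In {\em Partial differential equations and functional analysis}, Oper. Theory Adv. Appl. 168, pages 113--121. Birkh\"auser, 2006.

\bibitem{H} B.~Haspot. Existence of global weak solution for compressible fluid models of Korteweg type. {\em J. Math. Fluid Mech.}, 13:223--249, 2011.

\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka, and I.~Paw{\l}ow. Subdifferential operator approach to the Cahn--Hilliard equation with constraint. {\em J. Differential Equations}, 117:320--356, 1995.

\bibitem{LM} P.-L.~Lions and N.~Masmoudi. On a free boundary barotropic model. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:373--410, 1999.

\bibitem{LT} J.~Lowengrub and L.~Truskinovsky. Quasi-incompressible Cahn--Hilliard fluids and topological transitions. {\em Proc. R. Soc. Lond. A}, 454:2617--2654, 1998.

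\bibitem{MS} B.~Muha and S.~Schwarzacher. Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 39:1369--1412, 2022.

\bibitem{S} J.~Simon. Compact sets in the space $L^p(0,T;B)$. {\em Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\end{thebibliography}

\end{document}
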